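\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\CA{{\mathcal A}}
\newcommand\CC{{\mathcal C}}
\newcommand\CE{{\mathcal E}}
\newcommand\CH{{\mathcal H}}
\newcommand\CT{{\mathcal T}}
\newcommand\al{{\alpha}}
\newcommand\ep{{\epsilon}}
\newcommand\la{{\lambda}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\tr{\operatorname{tr}}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title{Unitary modules for Kac--Moody Hecke algebras}
\author{Claude}
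\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the unitary weight modules of the Iwahori--Hecke algebra of a split Kac--Moody group over a local field, for the star operation that fixes the Bernstein generators. A principal series is unitary exactly when its parameter is real and satisfies one inequality for each real root. We analyze this infinite system in symmetrizable hyperbolic type. Outside the Tits cone and its negative, the positive unitary parameters form a null set of full Hausdorff dimension in rank three. In higher rank they lie on rational rays, and the unitary modules with such a weight correspond to the unitary representations of a hyperbolic lattice. For $E_n$, $n\ge10$, there are no such parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Barbasch and Moy \cite{BM} showed how to decide the unitarity of Iwahori-spherical representations of a reductive $p$-adic group inside the Iwahori--Hecke algebra. The unitary modules of this algebra have been studied ever since; see \cite{Ci} for recent results on the principal series. A split Kac--Moody group over a local field also has an Iwahori--Hecke algebra, by Braverman, Kazhdan, and Patnaik \cite{BKP} in affine type, and by Bardy-Panse, Gaussent, and Rousseau \cite{BGR} in general. H\'ebert \cite{He} developed the theory of its principal series. The unitarity problem is the natural next step, and we know of no results on it in indefinite type.

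\smallskip

We classify the unitary weight modules for every generalized Cartan matrix, and then determine what the classification says about the principal series in hyperbolic type.

\subsection{}
The usual star operation is induced by inversion in the group. It is not available here, because the Hecke algebra consists of functions on a subsemigroup which inversion does not preserve. We use the operation $\bullet$ of Opdam \cite{Op} and Barbasch--Ciubotaru \cite{BC1}, for which the Bernstein generators are self-adjoint (section \ref{sec:2}).

Theorem \ref{t:dual} parametrizes the simple unitary weight modules by pairs $(t,\sigma)$. Here $t$ is a real character subject to two explicit conditions (Definition \ref{d:adm}), and $\sigma$ is an irreducible unitary representation of a subgroup $\Gamma_t$ of the Weyl group $W$. In particular, the principal series $I(t)$ is unitary if and only if $t$ is real and
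\[
t(\beta)\notin[q^{-1},q]\quad\text{for every real root }\beta
\]
(Corollary \ref{c:ps}).

In finite type, the spherical $\bullet$-unitary modules of the graded Hecke algebra were found in \cite{Op,BC1}, and the case of $GL(n)$ is treated in \cite{BC2}. Our modules are given by a version of Young's orthogonal form. Such forms were constructed by Ram \cite{Ram} in finite type, by Cherednik \cite{Ch} and Suzuki--Vazirani \cite{SV} for double affine Hecke algebras, and by Adin, Brenti, and Roichman \cite{ABR} for Coxeter groups.

\subsection{}
For a positive character $t=q^\nu$, the condition above reads $|(\beta,\nu)|>1$ for all real roots $\beta$. On the Tits cone $\CT$, the solutions are the $W$-translates of one cone $\CC_\infty$, as in finite type. Outside $\pm\CT$, the condition is Diophantine. In sections \ref{sec:4} and \ref{sec:5} we prove the following.
\begin{enumerate}
\item In symmetrizable hyperbolic type of rank $n\ge4$, every solution outside $\pm\CT$ is a multiple of a rational vector (Theorem \ref{t:rigid}). Such solutions can occur, and $\Gamma_t$ is then a lattice in $O(n-2,1)$.
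\item In type $E_n$, for every $n\ge 10$, the set of solutions is exactly $\pm W\CC_\infty$ (Theorem \ref{t:En}).
\item In symmetrizable hyperbolic type of rank three, the solutions outside $\pm\CT$ have Lebesgue measure zero and Hausdorff dimension three (Theorem \ref{t:three}).
\end{enumerate}
The proof of (1) applies Ratner's theorem \cite{Rat} along the lines of Margulis' solution of the Oppenheim conjecture \cite{Ma}; closely related applications are due to Shah \cite{Sh} and Sargent \cite{Sa}. The proof of (3) uses a Cantor set construction of the kind familiar from badly approximable numbers and nondense orbits \cite{Sc,Kl}.

\subsection{}
We do not treat representations in which the Bernstein generators have continuous spectrum or fail to be invertible. For the indefinite types not covered by (1)--(3), the criteria of section \ref{sec:3} apply, but we have no more explicit description of the unitary set.

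\section{The Hecke algebra and its star operation}\label{sec:2}

\subsection{The Bernstein presentation}
Let $A$ be a generalized Cartan matrix of size $n$. Fix a lattice $X$, linearly independent simple roots $\Pi\subset X$, and linearly independent coroots $\al^\vee\in\Hom(X,\bZ)$, $\al\in\Pi$, with $A=(\langle\beta,\al^\vee\rangle)$. Let $W$ be the Weyl group, $R=W\Pi$ the set of real roots, and $Q$ the root lattice. The word ``root'' means real root, unless we say otherwise. Put $R(w)=\{\beta>0: w\beta<0\}$. If $s_\al w>w$, then
\begin{equation}\label{e:inv}
R(s_\al w)=R(w)\sqcup\{w^{-1}\al\}.
\end{equation}
Fix a real number $q>1$.

\begin{definition}
The algebra $\CH$ is generated over $\bC$ by $T_\al$, $\al\in\Pi$, and $\theta_x$, $x\in X$. The $T_\al$ satisfy the braid relations of $W$, and
\begin{align}
&(T_\al-q)(T_\al+1)=0,\qquad \theta_0=1,\qquad\theta_x\theta_y=\theta_{x+y},\label{e:quad}\\
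&\theta_xT_\al-T_\al\theta_{s_\al x}=(q-1)\frac{\theta_x-\theta_{s_\al x}}{1-\theta_{-\al}}.\label{e:bern}
\end{align}
\end{definition}

The elements $T_w\theta_x$ form a basis of $\CH$. Let $X^+\subset X$ be the set of $W$-translates of dominant elements. The $T_w\theta_x$ with $x\in X^+$ span a subalgebra $\CH^+$. This is the Iwahori--Hecke algebra of the split Kac--Moody group with cocharacter lattice $X$ and coroots $R$, when $q$ is the order of the residue field \cite{BGR}.

Let $\CA$ be the span of the $\theta_x$. A \emph{character} is a homomorphism $t:X\to\bC^\times$, and $(wt)(x)=t(w^{-1}x)$. For a module $M$, set
\[
M_t=\{v\in M:\ \theta_xv=t(x)v\text{ for all }x\in X\},
\]
and call $t$ a \emph{weight} if $M_t\ne0$. We call $M$ a \emph{weight module} if $\CA$ acts locally finitely. The principal series $I(t)=\CH\otimes_\CA\bC_t$ is a weight module by (\ref{e:bern}). Hence so is every simple module which has a weight.

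\subsection{The star operation}
As in \cite{BC1}, the formulas
\begin{equation}
T_w^\bullet=T_{w^{-1}},\qquad \theta_x^\bullet=\theta_x
\end{equation}
define a conjugate linear anti-involution of $\CH$. Indeed, reversing the products in (\ref{e:bern}) gives the same relation for $s_\al x$.

\begin{definition}
A hermitian form on a module is \emph{invariant} if $\langle hv,v'\rangle=\langle v,h^\bullet v'\rangle$ for all $h\in\CH$. A module is \emph{unitary} if it has a positive definite invariant form. No completeness is assumed, either here or for unitary representations of groups.
\end{definition}

A unitary weight module is the orthogonal sum of its spaces $M_t$, and its weights are \emph{real}, i.e., they take values in $\bR^\times$.

\begin{remark}
The operation $\bullet$ preserves $\CH^+$, and $X=X^+-X^+$. Therefore a weight module has the same invariant forms and the same submodules over $\CH$ as over $\CH^+$.
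\end{remark}

\subsection{Intertwining operators}
For $z\ne0,1$, set
\begin{equation}
a(z)=\frac{q-1}{1-z^{-1}},\qquad N(z)=\frac{(z-q)(qz-1)}{(z-1)^2}.
\end{equation}
Then $a(q)=q$, $a(q^{-1})=-1$, and
\begin{equation}\label{e:aN}
a(z)+a(z^{-1})=q-1,\qquad N(z)=N(z^{-1})=q+a(z)a(z^{-1}).
\end{equation}
For real $z$, we have $N(z)>0$ if and only if $z\notin[q^{-1},q]$.

Let $v$ be a vector of weight $t$ in any module, and suppose $z=t(\al)\ne1$. Define $F_\al v=(T_\al-a(z))v$. By (\ref{e:bern}), this vector has weight $s_\al t$. By (\ref{e:quad}) and (\ref{e:aN}),
\begin{equation}\label{e:square}
F_\al^2v=N(z)v.
\end{equation}
Suppose that $t(\beta)\ne1$ for all $\beta\in R(w)$, and let $w=s_{\al_k}\cdots s_{\al_1}$ be reduced. Then
\[
F_wv=F_{\al_k}\cdots F_{\al_1}v
\]
is defined, and it is independent of the reduced expression. To see this, recall that the elements $\Phi_\al=T_\al(1-\theta_{-\al})-(q-1)$ satisfy the braid relations. This is a statement about ordinary affine Hecke algebras of semisimple rank two, see \cite[\S5]{Lu}. Now (\ref{e:inv}) gives
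\[
\Phi_{\al_k}\cdots\Phi_{\al_1}v=\prod_{\beta\in R(w)}(1-t(\beta)^{-1})\cdot F_wv.
\]

In finite type, the graded version of the next formula is in \cite{BC1}.

\begin{lemma}\label{l:norm}
Let $t$ be real, with $t(\beta)\ne1$ for all $\beta\in R$. The vectors $v_w=F_w(1\otimes1)$ form a basis of $I(t)$. The hermitian form for which they are orthogonal and
\[
\langle v_w,v_w\rangle=\prod_{\beta\in R(w)}N(t(\beta))
\]
is invariant.
\end{lemma}

\begin{proof}
The vector $v_w$ equals $T_w\otimes1$ plus terms of smaller length, so these vectors form a basis. Their weights are real, so the $\theta_x$ are self-adjoint. If $s_\al w>w$ and $z=t(w^{-1}\al)$, then $F_\al v_w=v_{s_\al w}$ and $F_\al v_{s_\al w}=N(z)v_w$. By (\ref{e:inv}), $F_\al$ is self-adjoint. So is $T_\al$, which differs from $F_\al$ by a real diagonal operator.
\end{proof}

\section{Unitary modules: the classification}\label{sec:3}

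\subsection{Admissible characters}
For a character $t$, define
\begin{equation}
\begin{aligned}
K(t)&=\{w\in W:\ t(\beta)\ne q^{\pm1}\text{ for all }\beta\in R(w)\},\\
\Gamma_t&=\{w\in K(t):\ wt=t\}.
\end{aligned}
\end{equation}
By (\ref{e:inv}), if $w\in K(t)$ and $s_\al w<w$, then $s_\al w\in K(t)$.

\begin{lemma}\label{l:K}
If $w\in K(t)$, then $K(wt)=K(t)w^{-1}$.
\end{lemma}

\begin{proof}
Let $P(t)=\{\beta>0:t(\beta)=q^{\pm1}\}$, so that $K(t)=\{y: yP(t)>0\}$. For $w\in K(t)$ we have $P(wt)=wP(t)$. Thus $y\in K(wt)$ if and only if $yw\in K(t)$.
\end{proof}

It follows that the sets $K(t)t$ partition the set of characters. Also, $\Gamma_t$ is a group, it acts on $K(t)$ by right multiplication, and $w\mapsto wt$ identifies $K(t)/\Gamma_t$ with $K(t)t$. For $w\in K(t)$, we have $s_\al w\in K(t)$ if and only if $(wt)(\al)\ne q^{\pm1}$.

\begin{definition}\label{d:adm}
A real character $t$ is \emph{admissible} if every $t'\in K(t)t$ has the following two properties.
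\begin{enumerate}
\item[(U1)] $t'(\al)\notin(q^{-1},q)$ for all $\al\in\Pi$.
\item[(U2)] If $\al,\beta\in\Pi$ satisfy $\langle\al,\beta^\vee\rangle=-1$ and $\langle\beta,\al^\vee\rangle=-d$ with $d\le3$, then the pair $(t'(\al),t'(\beta))$ is neither $(q,q^{-d})$ nor $(q^{-1},q^{d})$.
\end{enumerate}
\end{definition}

\subsection{The orthogonal form}
Let $t$ be real, and assume (U1) for all $t'\in K(t)t$. On the space $\bC[K(t)]$ with basis $e_w$, $w\in K(t)$, define
\begin{equation}\label{e:young}
\theta_xe_w=(wt)(x)e_w,\qquad T_\al e_w=a(z)e_w+\sqrt{N(z)}\,e_{s_\al w},\qquad z=(wt)(\al).
\end{equation}
The last term is zero when $s_\al w\notin K(t)$. These operators satisfy (\ref{e:bern}) by inspection, and (\ref{e:quad}) by (\ref{e:aN}).

\begin{lemma}\label{l:braid}
Suppose that $W'=\langle s_\al,s_\beta\rangle$ has finite order $2m$, where $\al\ne\beta$ are simple. Let $w\in K(t)$ and $K'=W'w\cap K(t)$. The braid relation between $T_\al$ and $T_\beta$ holds on $\bC[K']$ if and only if every $t'\in K't$ satisfies {\rm(U2)} for the ordered pairs $(\al,\beta)$ and $(\beta,\al)$.
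\end{lemma}

\begin{proof}
By Lemma \ref{l:K}, we may move any element of $K'$ to $1$, after replacing $t$ by the corresponding conjugate. In particular, $K'$ is a connected subset of the Cayley graph of $W'$, a $2m$-gon. Let $R'$ be the root system of $W'$.

Suppose first that $t(\gamma)\ne1$ for all $\gamma\in R'$. Then (U2) holds, since a violation would give $t'(d\al+\beta)=1$, or the same with $\al,\beta$ interchanged. Apply Lemma \ref{l:norm} to the subalgebra generated by $\CA,T_\al,T_\beta$. The radical of the form is spanned by the $v_y$ with $y\notin K'$, and the other $v_y$ have positive norm by (U1). On the quotient by the radical, the action in the normalized basis is (\ref{e:young}). So the braid relation holds.

Now suppose that $t(\gamma)=1$ for some $\gamma\in R'$. By (U1), $K'\ne W'$, so $K'$ is a path. We may assume that $1$ is an end of this path and that $t(\al)=q^{\pm1}$. Replacing $t$ by $t^{-1}$ and $e_y$ by $(-1)^{\ell(y)}e_y$ replaces each generator $T$ by $q-1-T=-qT^{-1}$. This affects neither the braid relation nor (U2), so we assume $t(\al)=q$. Choose a positive root $\gamma=i\al+j\beta$ with $t(\gamma)=1$. By (U1), $i,j\ge1$.

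If $j=3$, then $i\le 2$ and $t(\beta)=q^{-i/3}$, contrary to (U1). If $j=2$, then $i$ is odd and $|t(\beta)|=q^{-i/2}$. Moving along the polygon from $1$ through $s_\beta$, we cross the roots $\beta,\ s_\beta\al,\ s_\beta s_\al\beta,\dots$ in turn. Those preceding $\gamma$ are $\beta$ and, in type $G_2$, one of $\al+\beta$, $\al+3\beta$. Their coefficient of $\beta$ is odd, so $t$ is not $q^{\pm1}$ on them. The path therefore reaches an element $y$ with $y\gamma$ simple, again contrary to (U1).

Thus $j=1$ and $t(\beta)=q^{-i}$. If $i=1$, then $K'=\{1\}$, $T_\al=q$, and $T_\beta=-1$. Both the braid relation and (U2) fail exactly when $m=3$.

If $i\ge2$, then $\al$ is short. The pairs $(\log_qt'(\al),\log_qt'(\beta))$ along the path are
\begin{equation}\label{e:paths}
\begin{aligned}
&(1,-2),\ (-1,2)&&\text{if }i=2\quad(m=4\text{ or }6),\\
&(1,-3),\ (-2,3),\ (2,-3),\ (-1,3)&&\text{if }i=3\quad(m=6).
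\end{aligned}
\end{equation}
So (U2) holds only for $(i,m)=(2,6)$. Put $[k]=(q^k-1)/(q-1)$, so that $a(q^k)=q^k/[k]$ and $a(q^{-k})=-1/[k]$. In the two cases, $\tr(T_\al T_\beta)$ equals
\[
-\frac{q}{[2]}-\frac{q^2}{[2]}=-q,\qquad
-\frac{q}{[3]}-\frac{q^3}{[2][3]}-\frac{q^2}{[2][3]}-\frac{q^3}{[3]}=-q.
\]
For $i=2$ the determinant of $T_\al T_\beta$ is $q^2$, so $(T_\al T_\beta)^3=q^3=(T_\beta T_\al)^3$. This is the braid relation for $m=6$.

It remains to exclude the braid relation for $(i,m)=(2,4)$ and $(3,6)$. A common eigenvector of $T_\al$ and $T_\beta$ would have all its coordinates nonzero, because $\sqrt{N(z)}\ne0$ along the path. This is impossible, since $T_\al$ acts by $q$ at one end and by $-1$ at the other. The matrices are real and symmetric. If the braid relation held, $\bC[K']$ would therefore be a sum of two-dimensional simple modules for the Hecke algebra of $W'$. On such a module, $\tr(T_\al T_\beta)$ is $0$ if $m=4$, and $\pm q$ if $m=6$ \cite[\S8.3]{GP}. A single module for $m=4$, or a sum of two for $m=6$, cannot have trace $-q$.
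\end{proof}

\subsection{The classification}
Let $t$ be admissible. By Lemma \ref{l:braid}, $\bC[K(t)]$ is an $\CH$-module. The right action of $\Gamma_t$ commutes with $\CH$, since the coefficients in (\ref{e:young}) depend only on $wt$. For a unitary representation $\sigma$ of $\Gamma_t$, put
\begin{equation}
M(t,\sigma)=\bC[K(t)]\otimes_{\bC[\Gamma_t]}\sigma.
\end{equation}

\begin{theorem}\label{t:dual}\
\begin{enumerate}
\item Every weight of a unitary weight module is admissible.
\item For admissible $t$, the functor $\sigma\mapsto M(t,\sigma)$ is an equivalence from the unitary representations of $\Gamma_t$ to the unitary weight modules whose weights lie in $K(t)t$.
\item Every unitary weight module is an orthogonal sum of modules $M(t,\sigma)$.
\end{enumerate}
Hence the simple unitary weight modules are the $M(t,\sigma)$, where $t$ runs over representatives of the admissible classes $K(t)t$, and $\sigma$ over the isomorphism classes of unitary representations of $\Gamma_t$ which are simple $\bC[\Gamma_t]$-modules.
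\end{theorem}

\begin{proof}
Let $M$ be a unitary weight module and $0\ne v\in M_t$. If $t(\al)=1$ for some $\al\in\Pi$, then (\ref{e:bern}) gives $(\theta_\al-1)T_\al v=2(q-1)v$. The left side is orthogonal to $v$, a contradiction. So $F_\al$ is defined on all of $M$, and it is self-adjoint. By (\ref{e:square}),
\[
\langle F_\al v,F_\al v\rangle=N(t(\al))\langle v,v\rangle.
\]
Thus every weight satisfies (U1). If $t(\al)=q^{\pm1}$, then $F_\al$ vanishes on $M_t$. Otherwise $U_\al=N(t(\al))^{-1/2}F_\al$ is an isometry of $M_t$ onto $M_{s_\al t}$, and $U_\al^2=1$.

For $w\in K(t)$, the product of the $U_\al$ along a reduced expression is the isometry
\[
U_w=\prod_{\beta\in R(w)}N(t(\beta))^{-1/2}\cdot F_w:\ M_t\longrightarrow M_{wt},
\]
so it depends only on $w$. We have $U_\al U_w=U_{s_\al w}$ whenever $w,s_\al w\in K(t)$; for $s_\al w<w$ this uses $U_\al^2=1$. By induction, $U_yU_w=U_{yw}$ for $y\in K(wt)$. In particular, every element of $K(t)t$ is a weight, and the generators act on the vectors $U_wv$ by the formulas (\ref{e:young}).

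If a weight violated (U2), we would be in one of the cases $(i,m)=(1,3)$, $(2,4)$, $(3,6)$ of the preceding proof. The weights along the path are distinct by (\ref{e:paths}), so the corresponding vectors in $M$ are linearly independent. The braid relation would fail on their span. This proves (1).

The operators $U_\gamma$, $\gamma\in\Gamma_t$, define a unitary representation of $\Gamma_t$ on $M_t$. The map $e_w\otimes v\mapsto U_wv$ is an isomorphism of $M(t,M_t)$ onto $\bigoplus_{t'\in K(t)t}M_{t'}$, because it is bijective on each weight space. This proves (3).

Conversely, let $t$ be admissible and $\sigma$ unitary. The weight spaces of $M(t,\sigma)$ are the spaces $e_w\otimes\sigma$, $w\in K(t)/\Gamma_t$. Declare them orthogonal, and give each the inner product of $\sigma$. On the sum of those with $(wt)(\al)\ne q^{\pm1}$, the map $e_w\otimes v\mapsto e_{s_\al w}\otimes v$ is an isometric involution, hence self-adjoint. Since $N(z)=N(z^{-1})$, formula (\ref{e:young}) shows that $T_\al$ is self-adjoint. So $M(t,\sigma)$ is unitary, and the representation of $\Gamma_t$ on its $t$-weight space is $\sigma$. Homomorphisms of modules commute with the $U_w$, so $M\mapsto M_t$ is a quasi-inverse functor. This proves (2).
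\end{proof}

\begin{corollary}\label{c:ps}
The principal series $I(t)$ is unitary if and only if $t$ is real and $t(\beta)\notin[q^{-1},q]$ for all $\beta\in R$. In that case $\Gamma_t$ is the full stabilizer of $t$ in $W$, and $I(t)\cong M(t,\bC[\Gamma_t])$.
\end{corollary}

\begin{proof}
The condition is sufficient by Lemma \ref{l:norm}. Conversely, let $I(t)$ be unitary, so that $t$ is admissible. If $K(t)\ne W$, there are $w\in K(t)$ and $\al\in\Pi$ with $s_\al w\notin K(t)$, and necessarily $s_\al w>w$. Then $F_\al F_w(1\otimes1)=0$ by the preceding proof. But this vector has leading term $T_{s_\al w}\otimes1$. So $K(t)=W$, and together with (U1) this gives the condition. The isomorphism sends the normalized vectors $v_w$ to the $e_w$.
\end{proof}

\section{Unitary principal series: rigidity in higher rank}\label{sec:4}

\subsection{The Tits cone}
Let $V=Q\otimes\bR$, and write $(~,~)$ for the pairing of $V$ with $V^*$. The restriction to $Q$ of a real character has the form
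\[
t(x)=\ep(x)\,q^{(x,\nu)},\qquad \ep\in\Hom(Q,\{\pm1\}),\quad\nu\in V^*.
\]
Put $R_\ep=\{\beta\in R:\ep(\beta)=1\}$. By Corollary \ref{c:ps}, $I(t)$ is unitary if and only if
\begin{equation}\label{e:crit}
|(\beta,\nu)|>1\quad\text{for all }\beta\in R_\ep.
\end{equation}
We then call the pair $(\ep,\nu)$ \emph{unitary}, and we call $\nu$ unitary if $(1,\nu)$ is. When $R_\ep$ is empty there is no condition. This can only happen if all entries of $A$ are even. Define
\[
\CT=W\cdot\{\nu:(\al,\nu)\ge0,\ \al\in\Pi\},\qquad \CC_\infty=\{\nu:(\al,\nu)>1,\ \al\in\Pi\}.
\]

\begin{lemma}\label{l:tits}
An element $\nu\in\pm\CT$ is unitary if and only if $\nu\in\pm W\CC_\infty$.
\end{lemma}

\begin{proof}
We may assume that $\nu$ is dominant. Every positive root is a sum of simple roots, so it suffices to check (\ref{e:crit}) on $\Pi$.
\end{proof}

\subsection{Hyperbolic type}\label{ss:hyp}
Assume now that $A$ is symmetrizable and hyperbolic, with $n\ge3$. Hyperbolic means that $A$ is indecomposable and indefinite, while every proper connected subdiagram is finite or affine.

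We use the following standard facts \cite[Ch.~5]{Ka}, \cite[\S6.8]{Hu}. The space $V$ has a $W$-invariant form of signature $(n-1,1)$, which is rational on $Q$ and positive on $R$. We use it to identify $V^*$ with $V$. The group $W$ is a lattice in $O(V)$, and
\[
\{\nu:(\nu,\nu)<0\}\subset\pm\CT\subset\{\nu:(\nu,\nu)\le0\}.
\]
If $(\nu,\nu)<0$, then $\nu^\perp$ is positive definite, so only finitely many roots can violate (\ref{e:crit}). The remaining case is $(\nu,\nu)\ge0$, and for this we need Ratner's theorem.

\begin{theorem}[Ratner \cite{Rat}]\label{t:ratner}
Let $\Gamma$ be a lattice in a connected Lie group $G$, and let $H\subset G$ be generated by $\operatorname{Ad}$-unipotent one-parameter subgroups. There is a closed connected subgroup $L\supset H$ such that $\overline{\Gamma H}=\Gamma L$ and $\Gamma\cap L$ is a lattice in $L$.
\end{theorem}

\begin{theorem}\label{t:rigid}
Suppose that $R_\ep\ne\emptyset$, and that either $n\ge4$ and $(\nu,\nu)\ge0$, or $n=3$ and $(\nu,\nu)=0$. Then $(\ep,\nu)$ is unitary if and only if $\nu=c\la$, where $\la\in V$ satisfies $(Q,\la)\subset\bZ$, the integer
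\[
\mu=\min_{\beta\in R_\ep}|(\beta,\la)|
\]
is nonzero, and $c>1/\mu$.
\end{theorem}

\begin{proof}
For multiples of rational vectors this is a restatement of (\ref{e:crit}). So assume that $\nu$ is not such a multiple. Let $G$ be the identity component of $O(V)$, and let $\Gamma$ be the stabilizer of $\ep$ in $W\cap G$. It has finite index in $W$, so it is a lattice in $G$. It preserves $R_\ep$. Fix $\beta\in R_\ep$. It is enough to show that
\begin{equation}\label{e:inf}
\inf_{\gamma\in\Gamma}|(\beta,\gamma\nu)|=0.
\end{equation}

Suppose $(\nu,\nu)>0$. The identity component $H$ of the stabilizer of $\nu$ in $G$ is isomorphic to $SO^\circ(n-2,1)$. Since $n\ge4$, it is semisimple without compact factors, and it is generated by unipotent one-parameter subgroups. The $H$-module $\operatorname{Lie}(G)/\operatorname{Lie}(H)\cong\nu^\perp$ is irreducible. So the group $L$ of Theorem \ref{t:ratner} is $H$ or $G$.

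If $L=H$, the Borel density theorem \cite{Mo} says that $\Gamma\cap H$ and $H$ have the same fixed vectors in $V$. The fixed space of $H$ is $\bR\nu$, while that of $\Gamma\cap H$ is rational. This contradicts our assumption. Thus $L=G$, and $\Gamma\nu=\Gamma H\nu$ is dense in the hyperboloid $G\nu=\{v:(v,v)=(\nu,\nu)\}$. This hyperboloid meets $\beta^\perp$, which has signature $(n-2,1)$. This gives (\ref{e:inf}).

Suppose $(\nu,\nu)=0$. The line $\bR\nu$ is a boundary point of the hyperbolic space of $V$. For a lattice, every boundary point is either fixed by a parabolic element or is a conical limit point \cite[Ch.~12]{Rc}. In the first case, $\bR\nu$ is the image of $(u-1)^2$, where $u$ is the unipotent part of that element. This line is rational, so the second case holds.

Fix $o\in V$ with $(o,o)=-1$. There are then $\gamma_k\in\Gamma$ such that $\gamma_k^{-1}o$ tends to $\bR\nu$, within a bounded distance of a geodesic ray. The function $\log|(\cdot,\nu)|$ is a Busemann function for this ray, so $(o,\gamma_k\nu)\to0$. As $\gamma_k\nu$ is isotropic, this forces $\gamma_k\nu\to0$, and (\ref{e:inf}) follows.
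\end{proof}

For $\ep=1$, no isotropic $\nu$ is unitary. Indeed, a nonzero rational isotropic vector is $W$-conjugate to a multiple of the null root of an affine subdiagram \cite[Propositions 5.7 and 5.10]{Ka}, so it is orthogonal to a root.

\begin{corollary}\label{c:lattice}
Suppose that $n\ge4$, $R_\ep\ne\emptyset$, $(\nu,\nu)>0$, and $I(t)$ is unitary. Then $\Gamma_t$ is a lattice in $O(\nu^\perp)\cong O(n-2,1)$. The unitary weight modules with weights in $Wt$ correspond to the unitary representations of this lattice.
\end{corollary}

\begin{proof}
The lattice $W$ has finite index in the discrete group $O(Q)$, and $\Gamma_t$ has finite index in the stabilizer of $\nu$ in $W$. By Theorem \ref{t:rigid}, $\nu^\perp$ is rational. So $\Gamma_t$ is commensurable with $O(Q\cap\nu^\perp)$, which is a lattice by the theorem of Borel and Harish-Chandra \cite{Mo}. Now apply Theorem \ref{t:dual}.
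\end{proof}

\begin{example}
Let the Dynkin diagram be the complete graph on four vertices. For $x=\sum x_i\al_i$, we have $(x,x)=3\sum x_i^2-(\sum x_i)^2$. Roots have norm $2$, so no root has height divisible by $3$. Therefore $\mu\ne0$ for every $\la$ such that the four integers $(\al_i,\la)$ are congruent and nonzero modulo $3$. For instance, $\nu=c\al_1$ is unitary exactly when $|c|>1$, and it lies outside $\pm\CT$.
\end{example}

\subsection{The series $E_n$}
The example comes from a degeneracy of the Cartan matrix modulo $3$. Without such a degeneracy, the rational rays disappear as well.

\begin{proposition}\label{p:local}
Let $A$ be simply laced and hyperbolic, of rank at least $6$ modulo every prime. If $(\ep,\nu)$ is unitary, then $(\nu,\nu)<0$.
\end{proposition}

\begin{proof}
Among the three positive roots of a subsystem of type $A_2$, at least one lies in $R_\ep$. In particular $R_\ep\ne\emptyset$. By Theorem \ref{t:rigid}, it suffices to show that every rational $\la\ne0$ with $(\la,\la)\ge0$ is orthogonal to an element of $R_\ep$. If $\la$ is isotropic, it is conjugate to a multiple of the null root of a simply laced affine subdiagram. It is then orthogonal to a subsystem of type $A_2$, and we are done.

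Let $(\la,\la)>0$. Normalize the form so that the roots have norm $2$. They are then all the vectors of norm $2$ in $Q$ \cite[Proposition 5.10]{Ka}. So we must show that $f(x)=(x,x)/2$ represents $1$ on the lattice
\[
\Lambda=\{x\in Q:\ (x,\la)=0,\ \ep(x)=1\}.
\]
This lattice is nondegenerate and indefinite, of rank $n-1\ge5$. An indefinite nondegenerate integral form in at least four variables represents every nonzero integer that it represents over all $\bZ_p$ \cite[Ch.~9, Theorem 1.5]{Ca}.

Fix a prime $p$. The image of $\Lambda$ in $Q/pQ$ has codimension at most $2$, so the bilinear form has rank at least $2$ on it. Hence $\Lambda$ contains a sublattice of rank two on which the bilinear form is nondegenerate modulo $p$. A nondegenerate binary quadratic form over $\mathbb F_p$ represents $1$, also when $p=2$, and its gradient vanishes only at the origin. By Hensel's lemma, $f$ represents $1$ over $\bZ_p$.
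\end{proof}

The proposition applies to $E_{10}$, whose Cartan matrix is unimodular. The diagrams $E_n$ with $n>10$ are not hyperbolic, but they can be reduced to this case.

\begin{theorem}\label{t:En}
In type $E_n$, $n\ge10$, an element $\nu\in V^*$ is unitary if and only if $\nu\in\pm W\CC_\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:tits}, we must show that a unitary $\nu$ lies in $\pm\CT$. Let $\delta$ be the null root of the affine subdiagram $E_9$, and let $\al_*$ be the simple root of $E_{10}$ not in $E_9$. Then
\[
s_{\al_*}\delta=\delta+\al_*,\qquad s_\al\delta=\delta\quad\text{for }\al\in\Pi\setminus\{\al_*\}.
\]
For every $w\in W$, the restriction of $w\nu$ to the span of $E_{10}$ satisfies (\ref{e:crit}) for $E_{10}$. By Proposition \ref{p:local}, it is given by a vector of negative norm. The isotropic vectors $\delta$ and $s_{\al_*}\delta$ have inner product $-1$, so they lie in the same half of the light cone. Thus $w\nu$ takes nonzero values of the same sign on them. It follows that the sign of $(\delta,w\nu)$ is independent of $w$. Replacing $\nu$ by $-\nu$ if necessary, we assume that it is positive.

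Starting from $\nu$, repeatedly apply a reflection $s_\al$, where $\al$ is any simple root which is negative on the current element. If $\al=\al_*$, the value on $\delta$ drops by more than $1$, by (\ref{e:crit}). Otherwise it is unchanged. Since this value stays positive, $\al_*$ is used only finitely often.

From then on, all the reflections belong to the subsystem $E_9\times A_{n-10}$. Only finitely many positive roots of this subsystem are negative on the current element, because its value on $\delta$ is positive. Each step lowers their number by one. So the process ends, at a dominant element.
\end{proof}

\section{Unitary principal series: rank three}\label{sec:5}

We keep the assumptions of section \ref{ss:hyp}, now with $n=3$. The stabilizer of a vector of positive norm no longer contains nontrivial unipotent elements, and rigidity fails.

\subsection{Geodesics and walls}
Identify the hyperbolic plane with the upper half-plane. There is a $W$-stable family of pairwise disjoint open horodiscs whose complement has compact quotient. We take it empty if $W$ is cocompact. Otherwise we arrange that $\{\operatorname{Im}z>1\}$ is one of the horodiscs, so that the others have Euclidean diameter at most $1$.

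The wall of a root $\beta$ is either a semicircle, with center $c_\beta$ and radius $r_\beta$, or a vertical line, in which case we put $r_\beta=\infty$. For $\xi<\eta$, let $\nu(\xi,\eta)$ be a unit vector orthogonal to the geodesic from $\xi$ to $\eta$, chosen to depend smoothly on $(\xi,\eta)$. When $r_\beta<\infty$,
\begin{equation}\label{e:cos}
\frac{|(\beta,\nu(\xi,\eta))|}{(\beta,\beta)^{1/2}}=\frac{|(\xi-c_\beta)(\eta-c_\beta)-r_\beta^2|}{r_\beta(\eta-\xi)}.
\end{equation}
For any $\beta$, if the left side is less than $1$, then the wall crosses the geodesic, and the left side is the cosine of the angle.

\begin{definition}
Let $B$ be the set of $\xi\in\bR$ for which there exist $\kappa,r_0>0$ such that $|\xi-c_\beta|\ge\kappa r_\beta$ whenever $r_\beta\le r_0$.
\end{definition}

\begin{lemma}\label{l:bad}
Let $\xi<\eta$ be in $B$, and suppose that $\nu=\nu(\xi,\eta)$ is orthogonal to no root. Then $\inf_{\beta\in R}|(\beta,\nu)|>0$.
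\end{lemma}

\begin{proof}
Choose $\kappa$ and $r_0$ which work for both points, with $r_0\le\kappa(\eta-\xi)/4$. Let $r_\beta\le r_0$. One of $|\xi-c_\beta|$, $|\eta-c_\beta|$ is at least $(\eta-\xi)/2$, and the other is at least $\kappa r_\beta$. So (\ref{e:cos}) is at least $\kappa/2-r_\beta/(\eta-\xi)\ge\kappa/4$.

Now let $r_\beta>r_0$, and suppose that the left side of (\ref{e:cos}) is at most $1/2$. The wall then crosses the geodesic at an angle of at least $\pi/3$. At height $y$, a semicircle of radius $r$ makes the angle $\arcsin(y/r)$ with the vertical. So the crossing has height at least $\frac12\min(r_0,(\eta-\xi)/2)$. This part of the geodesic is compact, and it meets only finitely many walls. Since $(\beta,\beta)$ takes finitely many values, the lemma follows.
\end{proof}

\begin{lemma}\label{l:dim}
The set $B$ has Hausdorff dimension $1$.
\end{lemma}

\begin{proof}
Suppose that we start with a closed interval, and at each step divide every remaining interval into $D$ equal closed parts and keep exactly $b$ of them. By the mass distribution principle, the limit set has dimension $\log b/\log D$ \cite[Ch.~4]{Fa}. We use this construction twice, first to avoid the cusps and then to avoid the centers of the walls.

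Fix an integer $M\ge5$, start with $[0,1]$, and take $D=M$. Let $J$ be a remaining interval, of length $\ell=M^{-k}$. Disjoint horodiscs with diameters $d,d'$ have base points at least $\sqrt{dd'}$ apart. So among the bounded horodiscs of diameter at least $4\ell$, at most one is based within distance $\ell$ of $J$. At most three parts of $J$ are at distance less than $\ell/M$ from its base point. We keep $M-3$ other parts. Let $E$ be the limit set.

Let $\xi\in E$, and consider a bounded horodisc with base point $p$ and diameter $d$. Choose $k\ge1$ with $4M^{-k}\le d<4M^{1-k}$. Then $|\xi-p|\ge M^{-k-1}>d/(4M^2)$. Shrink all the horodiscs by the hyperbolic distance $\log(4M^2)$, which divides the diameters by $4M^2$. The complement $Y$ of the new family still has compact quotient, and it contains $\xi+iy$ for all $\xi\in E$ and $0<y\le1$. Hence there is a constant $C$, depending on $M$, such that every hyperbolic ball of radius $3$ centered in $Y$ meets at most $C$ walls.

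Next take $D=M^h$, with $h$ large. We start from an interval of length $D^{-1}$ of the first construction, and use only intervals of that construction. Let $J$ be a remaining interval, of length $\ell=D^{-k}$, $k\ge1$. It has $(M-3)^h$ available parts. Choose $x\in J\cap E$, and consider the walls with
\[
\ell\le r_\beta<D\ell,\qquad \operatorname{dist}(c_\beta,J)\le\ell.
\]
The point $c_\beta+ir_\beta$ of such a wall is within hyperbolic distance $2$ of $x+ir_\beta$. The vertical segment from $x+i\ell$ to $x+iD\ell$ lies in $Y$ and has length $\log D$. So there are at most $C(1+\log D)$ such walls. For each of them, discard the parts of $J$ at distance less than $\ell/D$ from $c_\beta$; there are at most three. We can therefore keep
\[
b=(M-3)^h-3\lceil C(1+h\log M)\rceil
\]
parts. Every $\xi$ in the limit set satisfies $|\xi-c_\beta|\ge r_\beta/D^2$ whenever $r_\beta<1$, so it lies in $B$. Thus $\dim B\ge\log b/\log D$. Letting $h\to\infty$ gives $\dim B\ge\log(M-3)/\log M$, and $M$ is arbitrary.
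\end{proof}

\subsection{The unitary set}
Let $\CE_\ep$ be the set of $\nu\in V$ such that $(\nu,\nu)>0$ and $(\ep,\nu)$ is unitary.

\begin{theorem}\label{t:three}
Suppose that $n=3$ and $R_\ep\ne\emptyset$. Then $\CE_\ep$ has Lebesgue measure zero and Hausdorff dimension $3$. For $\nu\in\CE_\ep$ outside a countable union of planes, the principal series $I(t)$ is simple.
\end{theorem}

\begin{proof}
Let $\Gamma\subset G$ be as in the proof of Theorem \ref{t:rigid}. The geodesic flow on $\Gamma\backslash G$ is ergodic \cite{Mo}, so almost all of its orbits are dense. Equivalently, $\Gamma\nu$ is dense in $G\nu$ for almost every $\nu$ of positive norm. For these $\nu$, (\ref{e:inf}) holds. Hence $\CE_\ep$ is a null set.

The map $(c,\xi,\eta)\mapsto c\,\nu(\xi,\eta)$, where $c>0$ and $\xi<\eta$, is a local diffeomorphism. By Lemma \ref{l:dim} and the product inequality for Hausdorff dimension \cite[Ch.~7]{Fa}, the triples with $\xi,\eta\in B$ have an image of dimension $3$. Removing the countably many planes $\beta^\perp$ leaves a set of dimension $3$. By Lemma \ref{l:bad}, this set is contained in $\bigcup_{k\ge1}k^{-1}\CE_\ep$. Thus $\dim\CE_\ep=3$.

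Finally, if $\nu$ is fixed by no element $w\ne1$ of $W$, then $\Gamma_t$ is trivial. In that case $I(t)$ is simple by Theorem \ref{t:dual} and Corollary \ref{c:ps}.
\end{proof}

\begin{example}
Let
\[
A=\begin{pmatrix}2&-2&0\\-2&2&-1\\0&-1&2\end{pmatrix},
\]
so that $W\cong PGL(2,\bZ)$. Identify $V^*$ with the space of real binary forms $ax^2+bxy+cy^2$, in such a way that the simple roots take the values $b$, $a-b$, $c-a$. The last two simple roots are conjugate. So a form is unitary if and only if
\[
|b'|>1\quad\text{and}\quad|a'-c'|>1
\]
for every form $a'x^2+b'xy+c'y^2$ which is $GL(2,\bZ)$-equivalent to it. A positive definite form is unitary exactly when it is equivalent to one with $b>1$, $a>b+1$, and $c>a+1$. The indefinite unitary forms make up a null set of dimension three.
\end{example}

\end{document}
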